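\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tail}{\mathrm{Tail}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\eb}{\bar{\eta}}

\title{A short proof of Lipschitz regularity for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas and Topp proved that local weak solutions of $(-\Delta_p)^su=f$, with $p>1$,
$s\in(0,1)$ and $f$ locally bounded, belong to $C^{0,\gamma_\circ}_{\loc}$ with
$\gamma_\circ=\min\{1,\frac{sp}{p-1}\}$, unless $sp=p-1$. We give a short proof of this
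theorem. The variables are doubled only once, and one computation covers all $p>1$ and both
the H\"older and the Lipschitz range. There is no concavity cone and no iteration on the
H\"older exponent. A variant of the argument recovers their results for $sp=p-1$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interior regularity of local weak solutions to
\begin{equation}\label{eq}
(-\Delta_p)^su=f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\Rn$ is open, $n\ge1$, $p>1$, $s\in(0,1)$, $f\in L^\infty_{\loc}(\Omega)$, and
\[
(-\Delta_p)^su(x)=(1-s)\,\mathrm{PV}\!\int_{\Rn}\frac{J(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,
\qquad J(b)=|b|^{p-2}b .
\]
By results of Brasco, Lindgren and Schikorra \cite{BLS} for $p\ge2$, and of Garain and
Lindgren \cite{GL} for $p<2$, solutions are locally H\"older continuous with every exponent below
\[
\gamma_\circ=\min\Big\{1,\frac{sp}{p-1}\Big\}.
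\]
Biswas and Topp \cite[Theorem 1.1]{BT} reached $\gamma_\circ$ itself. Our purpose is to give a
short proof of their theorem.

\begin{thm}\label{main}
Assume $sp\ne p-1$ and $f\in L^\infty_{\loc}(\Omega)$. Then every local weak solution
$u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\Rn)$ of \eqref{eq} belongs to
$C^{0,\gamma_\circ}_{\loc}(\Omega)$.
\end{thm}

We also prove the quantitative version given in \cite{BT}, for general kernels and for
viscosity solutions (Theorem~\ref{quant}). When $sp=p-1$, solutions need not be Lipschitz
\cite[Example 1.6]{BLS}. In that case our argument gives the following.

\begin{thm}\label{crit}
Assume $sp=p-1$ and $f\in L^\infty_{\loc}(\Omega)$, and let $u$ be a local weak solution of
\eqref{eq}. Then, on compact subsets of $\Omega$,
\[
|u(x)-u(y)|\le C|x-y|\big(1+|\log|x-y||\big)^{\beta},\qquad \beta=\frac{2p}{p-1}.
\]
If moreover $|f(x)-f(y)|\le C|\log|x-y||^{-2}$ for $|x-y|\le\frac12$, then $u$ is locally
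Lipschitz.
\end{thm}

This contains \cite[Theorem 1.2]{BT}, where the exponent $2$ is replaced by $n+3$. It is not
new, since Xiao \cite{X} has found the optimal moduli in this case, and it plays no part in the
proof of Theorem~\ref{main}.

\subsection{Earlier work and our contribution}
H\"older continuity with a small exponent comes from the nonlocal De Giorgi--Nash--Moser theory
\cite{DKP,Coz}. The explicit exponents of \cite{BLS,GL} were obtained by difference quotients.
Biswas and Topp used instead the doubling method of Ishii and Lions \cite{IL}, in the nonlocal
form developed in \cite{BCI,BCCI}. One looks at a positive maximum $(\xb,\yb)$ of
$u(x)-u(y)-L\omega(|x-y|)-\psi(x)$, where $\psi$ is a localization term, and subtracts the
equations at the two points.

In \cite{BT} the positive term comes from $\omega''$ on a cone around $a=\xb-\yb$. In the
Lipschitz case this cone narrows logarithmically. The error caused by $\psi$ is controlled by a
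H\"older estimate proved beforehand, which for $p\ge2$ is reached by iteration. The cases
$p\ge2$ and $p<2$ have separate proofs. The parabolic versions \cite{JSU,Pra} keep the
iteration. For $sp=p-1$, Xiao \cite{X} works on a cone of fixed aperture and pairs each jump
with its mirror image, taking the H\"older estimates of \cite{BT} as an input.

We keep from \cite{BT} the doubling of variables and the splitting of the integral by the size of
the jump. We change three things.

\emph{(1) Each jump $z$ is paired with $z+a$.} Two consecutive increments of $u$ with step $a$
add up to one increment with step $2a$. So one of them falls short of the maximal increment by
an amount of order $L(2\omega(|a|)-\omega(2|a|))$, and this replaces the cone. For linear
operators the pairing is the refined basic coupling of Luo and Wang \cite{LW}, and it is close
in spirit to the nonlinear maximum principle of Constantin and Vicol \cite{CV}. For the present
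operator the nearest precedent is the pairing by reflection in \cite{X}.

\emph{(2) One-sided bounds on the increments are enough.} Maximality bounds the increments of $u$
at $\xb$ from below and those at $\yb$ from above. By Lemma~\ref{alg}, these bounds can stand in
for an a priori H\"older estimate. A similar interval argument is used for the positive term in
\cite[Lemma 2.2]{X}. Applying it to the negative terms removes the iteration and the distinction
between $p\ge2$ and $p<2$.

\emph{(3) The localization multiplies $\omega$,} as in the classical weighted interior H\"older
norms. Its error then carries a positive power of $|a|$ automatically.

The only regularity result we quote is the continuity of weak solutions, which is also the
starting point of \cite{BT}. We do not need the comparison principle or the equivalence of weak
and viscosity solutions.

\subsection{Setting and notions of solution}
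Let $K$ be an even measurable function with
$\lambda|z|^{-n-sp}\le K(z)\le\Lambda|z|^{-n-sp}$, where $0<\lambda\le\Lambda$, and set
\[
\cL u(x)=\mathrm{PV}\!\int_{\Rn}J(u(x)-u(x+z))K(z)\,dz .
\]
The space $L^{p-1}_{sp}(\Rn)$ consists of the measurable $u$ with
$\int|u(y)|^{p-1}(1+|y|)^{-n-sp}dy<\infty$, and
\[
\tail(u;0,2)^{p-1}=2^{sp}\int_{|y|\ge2}|u(y)|^{p-1}|y|^{-n-sp}\,dy .
\]
We write $A\asymp B$ if $cB\le A\le CB$ with positive constants $c,C$. We shall use that
\begin{equation}\label{J}
\frac{J(b)-J(b')}{b-b'}\asymp(|b|+|b'|)^{p-2}\qquad(b\ne b').
\end{equation}
Indeed, the quotient extends to a positive continuous function on $\R^2\setminus\{0\}$ that is
homogeneous of degree $p-2$.

\begin{defi}
A function $u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\Rn)$ satisfies $\cL u\le f$ in
$\Omega$ in the \emph{weak sense} if
\begin{equation}\label{weak}
\frac12\iint J(u(x)-u(y))(\zeta(x)-\zeta(y))K(x-y)\,dx\,dy\le\int f\zeta\,dx
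\end{equation}
for all $0\le\zeta\in C_c^\infty(\Omega)$. It is a \emph{local weak solution} of $\cL u=f$ if
equality always holds.
\end{defi}

By mollification, \eqref{weak} extends to all $0\le\zeta\in W^{s,p}(\Rn)\cap C_c(\Omega)$.

\begin{defi}
Let $F\in\R$. A function $u\in C(\Omega)\cap L^{p-1}_{sp}(\Rn)$ satisfies $\cL u\le F$ in
$\Omega$ in the \emph{viscosity sense} if $\cL\varphi_r(x_0)\le F$ whenever
$B_r(x_0)\Subset\Omega$ and $\varphi$ is a quadratic polynomial with $\varphi\ge u$ in
$B_r(x_0)$, $\varphi(x_0)=u(x_0)$ and $\nabla\varphi(x_0)\ne0$. Here $\varphi_r=\varphi$ in
$B_r(x_0)$ and $\varphi_r=u$ elsewhere.
\end{defi}

This uses fewer test functions than the definition in \cite{KKL,BT}, so our results apply to
viscosity solutions in their sense. In either sense, $|\cL u|\le F$ means that $\cL u\le F$ and
$\cL(-u)\le F$.

\begin{prop}\label{cont}
A local weak solution of $\cL u=f\in L^\infty_{\loc}(\Omega)$ has a representative that is
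continuous in $\Omega$.
\end{prop}

\begin{proof}
For $sp>n$ this is the Morrey embedding \cite[Theorem 8.2]{DNPV}. For $sp\le n$, Cozzi
\cite[Theorems 2.3 and 2.4]{Coz} proved that a weak solution $v\in W^{s,p}(\Rn)$ of
$\cL v=h(x,v)$ in a ball $B$, with $|h(x,b)|\le C(1+|b|^{p-1})$, is locally bounded and locally
H\"older continuous in $B$. As in \cite[Lemma 2.4]{X}, this applies to $v=\chi u$, where
$\chi\in C_c^\infty(\Omega)$ equals $1$ near $\bar B$, with
\[
h(x,b)=f(x)+\int_{\{\chi\ne1\}}\big[J(b-v(y))-J(b-u(y))\big]K(x-y)\,dy. \qedhere
\]
\end{proof}

From here on, the equation enters only through the next proposition. The estimate \eqref{P} in
its proof is standard; compare \cite[Section 3]{KKL}.

\begin{prop}\label{touch}
Let $u$ be continuous in $B_{2r}(x_0)$ and satisfy $\cL u\le F$ there, in the weak or the
viscosity sense, for some $F\in\R$. Suppose that $H>0$, $8Hr\le|\xi|$, and
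\[
u(x_0+z)\le u(x_0)+\xi\cdot z+H|z|^2\quad\text{for }|z|<2r .
\]
Then, with $C=C(n,p,s,\Lambda)$,
\[
\int_{|z|\ge r}J(u(x_0)-u(x_0+z))K(z)\,dz\le F+C|\xi|^{p-2}Hr^{p(1-s)}.
\]
\end{prop}

\begin{proof}
Take $x_0=0$ and $\varphi(x)=u(0)+\xi\cdot x+2H|x|^2$. For $x\in B_r$ and $0<\rho<r$ put
\[
P_\rho(x)=\int_{\rho<|z|<r}J(\varphi(x)-\varphi(x+z))K(z)\,dz,\qquad
T(x)=\int_{|z|\ge r}J(u(x)-u(x+z))K(z)\,dz .
\]
The vector $\nu=\nabla\varphi(x)$ satisfies $|\nu-\xi|\le|\xi|/2$, and
$\varphi(x+z)-\varphi(x)=\nu\cdot z+2H|z|^2$. By \eqref{J}, for a.e.\ $z\in B_r$,
\[
|J(\nu\cdot z+2H|z|^2)-J(\nu\cdot z)|\le C\big(|\nu\cdot z|^{p-2}+(|\xi||z|)^{p-2}\big)H|z|^2 .
\]
The function $J(\nu\cdot z)K(z)$ is odd, and $|z_1|^{p-2}$ is integrable on the unit sphere
because $p>1$. Integrating in polar coordinates, we see that $P_\rho(x)$ converges as
$\rho\to0$ and that
\begin{equation}\label{P}
|P_\rho(x)|\le E:=C|\xi|^{p-2}Hr^{p(1-s)} .
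\end{equation}
We must show that $T(0)\le F+E$. In the viscosity case this follows from the definition, since
$\cL\varphi_r(0)=\lim_{\rho\to0}P_\rho(0)+T(0)$.

In the weak case let $\zeta=(u-\varphi+\varepsilon)_+$ in $B_{2r}$ and $\zeta=0$ elsewhere,
where $0<\varepsilon<Hr^2$. Then $\zeta(0)>0$, and $\zeta$ is supported in
$\{|x|^2\le\varepsilon/H\}$, so it is admissible in \eqref{weak}. If $|x-y|<r$ and
$\zeta(x)>\zeta(y)$, then $x,y\in B_{2r}$ and $u(x)-u(y)>\varphi(x)-\varphi(y)$. Hence replacing
$u$ by $\varphi$ on $\{|x-y|<r\}$ does not increase the left side of \eqref{weak}. The resulting
integral converges absolutely, and by the symmetry of $K$,
\[
F\int\zeta\,dx\ge\lim_{\rho\to0}\int\zeta P_\rho\,dx+\int\zeta T\,dx\ge\int\zeta\,(T-E)\,dx .
\]
Divide by $\int\zeta\,dx$ and let $\varepsilon\to0$. This gives the claim, because $T$ is
continuous at $0$. To see the continuity, write $T(x)=\int J(u(x)-u(y))K_r(y-x)\,dy$ with
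$K_r=K\mathbf 1_{\{|z|\ge r\}}$. As $x\to0$, the functions $K_r(\cdot-x)$ are bounded by
$C_r(1+|y|)^{-n-sp}$ and converge to $K_r$ in $L^1$, hence a.e.\ along subsequences. So dominated
convergence applies.
\end{proof}

Section~\ref{S2} states the quantitative theorem and sets up the doubling argument.
Section~\ref{S3} completes its proof, and Section~\ref{S4} treats the case $sp=p-1$.

\section{Doubling of variables for the fractional $p$-Laplacian}\label{S2}

The following result includes \cite[Theorem 2.1]{BT}.

\begin{thm}\label{quant}
Let $0<\gamma\le\gamma_\circ$, with $\gamma<1$ if $sp=p-1$. Let
$u\in C(\bar B_2)\cap L^{p-1}_{sp}(\Rn)$ satisfy $|\cL u|\le F$ in $B_2$, in the weak or the
viscosity sense. Then
\[
\|u\|_{C^{0,\gamma}(B_1)}\le C\Big(\sup_{B_2}|u|+\tail(u;0,2)+F^{\frac1{p-1}}\Big),
\]
where $C$ depends only on $n,p,s,\lambda,\Lambda,\gamma$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
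By Proposition~\ref{cont}, $u$ is continuous in $\Omega$. For each ball
$B_{2R}(x_0)\Subset\Omega$, apply Theorem~\ref{quant} to $u(x_0+R\,\cdot)$ with
$\gamma=\gamma_\circ$ and $F=R^{sp}\|f\|_{L^\infty(B_{2R}(x_0))}$.
\end{proof}

\subsection{The strategy}
By homogeneity we may assume that
\begin{equation}\label{norm}
|\cL u|\le1\quad\text{in }B_2,\qquad \sup_{B_2}|u|+\tail(u;0,2)\le1 .
\end{equation}
Until the last step of the proof, $\gamma$ may be any number in $(0,\gamma_\circ]$. Set
\[
\sigma=sp-\gamma(p-1)\in[0,p),\qquad q=\min\{1,p-1\},\qquad
\tau=\frac{\gamma q}{4p},\qquad \kappa=\tau p(1-s).
\]

Let $\omega\in C([0,4])\cap C^2((0,4])$ with $\omega(0)=0$, and define
\[
\delta(\rho)=\frac{2\omega(\rho)-\omega(2\rho)}{\rho^\gamma}.
\]
We require that
\begin{equation}\label{om}
\omega'(\rho)\asymp\rho^{\gamma-1},\quad|\omega''(\rho)|\le C\rho^{\gamma-2}\quad\text{on }(0,4],
\qquad \delta(\rho)\ge c\rho^{1/4}\quad\text{on }(0,1].
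\end{equation}
In particular $\omega(\rho)\asymp\rho^\gamma$, $\omega$ is $\gamma$-H\"older continuous, and
$\delta\le C$. We shall use the two moduli
\begin{equation}\label{moduli}
\begin{aligned}
&\omega(\rho)=\rho^\gamma, &&\delta(\rho)=2-2^\gamma, &&\text{if }\gamma<1,\\
&\omega(\rho)=\frac{\rho}{1+\rho^\alpha},\quad
&&\delta(\rho)=\frac{2(2^\alpha-1)\rho^\alpha}{(1+\rho^\alpha)(1+2^\alpha\rho^\alpha)},\quad
&&\text{if }\gamma=1,
\end{aligned}
\end{equation}
with $\alpha\in(0,\frac14]$ chosen at the end. Both satisfy \eqref{om}. The constants $c,C$ below
depend only on $n,p,s,\lambda,\Lambda,\gamma$ and $\omega$.

For $L\ge1$, $x\in B_2$ and $y\in\bar B_2$, let
\[
\eta(x)=\frac{4-|x|^2}{16},\qquad g(x)=L\eta(x)^{-N},\qquad N=2+\frac{n+p}{p-1},
\]
\[
\phi(x,y)=g(x)\,\omega(|x-y|),\qquad \Phi(x,y)=u(x)-u(y)-\phi(x,y).
\]
If $\Phi\le0$, then $|u(x)-u(y)|\le CL|x-y|^\gamma$ in $B_1$. So it suffices to rule out
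$m:=\sup\Phi>0$ for one large $L$ that does not depend on $u$.

Suppose that $m>0$. On the set $\{\Phi\ge m/2\}$, the uniform continuity of $u$ keeps $|x-y|$
away from $0$, and then $\phi\le2$ keeps $x$ away from $\partial B_2$. Hence $m$ is attained at
some point $(\xb,\yb)$ with $\xb\ne\yb$. Write
\[
a=\xb-\yb,\qquad t=|a|,\qquad \eb=\eta(\xb)\le\tfrac14,\qquad M=g(\xb)=L\eb^{-N}.
\]
From $M\omega(t)\le2$ we get
\begin{equation}\label{small}
t^\gamma\le C\eb^{N}/L .
\end{equation}
From now on $L\ge L_0$, where $L_0$ is a large constant with the same dependence as $C$. Thus $t$
is as small as we wish, and $t\le t^\gamma\le\eb^2\le\eb/4$. Since $4\eta(x)\le2-|x|$, the balls
$\bar B_{\eb}(\xb)$ and $\bar B_{\eb}(\yb)$ lie in $B_2$. Since $|\nabla\eta|\le\frac14$ and
$1/\eb\le t^{-\gamma/2}$,
\begin{equation}\label{g}
g\le CM,\qquad|\nabla g|\le CMt^{-\gamma/2},\qquad|D^2g|\le CMt^{-\gamma}
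\qquad\text{in }\bar B_{\eb}(\xb).
\end{equation}

Denote the increments of $u$ at the two points, and their difference, by
\[
X(z)=u(\xb)-u(\xb+z),\qquad Y(z)=u(\yb)-u(\yb+z),\qquad W=X-Y .
\]
Let $r=t^{1+\tau}$, so that $r\le t/4$ for $L\ge L_0$, and let
\[
G=\big\{z\in B_{t/4}(-a/2)\cup B_{t/4}(a/2):\ W(z)\ge\tfrac14Mt^\gamma\delta(t)\big\}.
\]
Note that $t/4<|z|<t$ on $G$. We split
\[
\int_{|z|\ge r}\big[J(X)-J(Y)\big]K\,dz
=\int_G+\int_{\{r\le|z|<\eb\}\setminus G}+\int_{|z|\ge\eb}=:I_1+I_2+I_3 .
\]
The equation bounds this sum from above. We shall see that $I_1$ is too large for that bound.

\subsection{Two basic estimates}
The inequality $\Phi(\xb+z,\yb+z')\le\Phi(\xb,\yb)$ reads
\begin{equation}\label{max}
X(z)-Y(z')\ge M\omega(t)-g(\xb+z)\,\omega(|a+z-z'|)\qquad\text{for }|z|,|z'|\le\eb .
\end{equation}

\begin{lem}\label{incr}
\textup{(i)} There is a constant $C_1$ such that, with $R(z)=C_1M|z|^\gamma$,
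\[
X(z)\ge-R(z),\qquad Y(z)\le R(z),\qquad W(z)\ge-t^{\gamma/2}R(z)\qquad\text{for }|z|\le\eb .
\]
\textup{(ii)} $|G|\ge|B_{t/4}|$.
\end{lem}

\begin{proof}
(i) By \eqref{g} and the H\"older continuity of $\omega$, the right side of \eqref{max} is at least
\[
-g(\xb+z)\big|\omega(|a+z-z'|)-\omega(t)\big|-|g(\xb+z)-M|\,\omega(t)
\ge-CM\big(|z-z'|^\gamma+t^{\gamma/2}|z|^\gamma\big).
\]
Apply this to the pairs $(z,0)$, $(0,z)$ and $(z,z)$.

(ii) Let $z\in B_{t/4}(-a/2)$, so that $z+a\in B_{t/4}(a/2)$. Add \eqref{max} for the pairs
$(z,z+a)$ and $(z+a,z)$. The arguments of $\omega$ are $0$ and $2t$, and
$g(\xb+z+a)\le M(1+Ct^{1/2})$ by \eqref{g}. Therefore
\[
W(z)+W(z+a)\ge2M\omega(t)-M(1+Ct^{1/2})\,\omega(2t)
\ge Mt^\gamma\big(\delta(t)-Ct^{1/2}\big)\ge\tfrac12Mt^\gamma\delta(t),
\]
because $\delta(t)\ge ct^{1/4}$ and $t$ is small. So $z\in G$ or $z+a\in G$. The two balls are
disjoint, and (ii) follows.
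\end{proof}

The next lemma needs no upper bound on $X$ and no lower bound on $Y$.

\begin{lem}\label{alg}
Let $R>0$ and $|\theta|\le1$. If real numbers $X,Y$ satisfy $X\ge-R$, $Y\le R$ and
$X-Y\ge\theta R$, then
\[
J(X)-J(Y)\ge
\begin{cases}
c\min\{\theta,\theta^{p-1}\}R^{p-1}\ \ge\ c\,\theta^pR^{p-1}&\text{if }\theta>0,\\
-C|\theta|^qR^{p-1}&\text{if }\theta<0,
\end{cases}
\]
with $c,C$ depending only on $p$.
\end{lem}

\begin{proof}
We may take $R=1$. The number $b=\max\{Y,-2\}$ lies in $[-2,1]$ and satisfies $Y\le b$ and
$b+\theta\le X$. Hence $J(X)-J(Y)\ge J(b+\theta)-J(b)$. Now use \eqref{J} together with
$|\theta|\le|b|+|b+\theta|\le5$.
\end{proof}

\section{The whole range $p>1$}\label{S3}

\subsection{Technical lemmas}

\begin{lem}[Use of the equation]\label{upper}
$I_1+I_2+I_3\le2+CM^{p-1}t^{\kappa-\sigma}$.
\end{lem}

\begin{proof}
The function $u-\phi(\cdot,\yb)$ has a maximum at $\xb$, and $-u-\phi(\xb,\cdot)$ has a maximum
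at $\yb$. At $(\xb,\yb)$,
\[
\nabla_x\phi=M\omega'(t)\frac at+\omega(t)\nabla g(\xb),\qquad
\nabla_y\phi=-M\omega'(t)\frac at .
\]
Since $|\omega(t)\nabla g(\xb)|\le CMt^{\gamma/2}$ and $t$ is small, both gradients have length
$\asymp Mt^{\gamma-1}$. By \eqref{om} and \eqref{g}, the Hessians of $\phi(\cdot,\yb)$ in
$B_{t/2}(\xb)$ and of $\phi(\xb,\cdot)$ in $B_{t/2}(\yb)$ are bounded by $H=CMt^{\gamma-2}$.
Also $Hr=CMt^{\gamma-1}t^\tau$. So, for $L\ge L_0$, Proposition~\ref{touch} applies with $F=1$
to $u$ at $\xb$ and to $-u$ at $\yb$. Add the two inequalities and note that
\[
(Mt^{\gamma-1})^{p-2}\,Mt^{\gamma-2}\,r^{p(1-s)}=M^{p-1}t^{\kappa-\sigma}. \qedhere
\]
\end{proof}

\begin{lem}[The three integrals]\label{lower}
\[
I_1\ge cM^{p-1}t^{-\sigma}\delta(t)^p,\qquad I_2\ge-CM^{p-1}t^{\kappa-\sigma},\qquad
|I_3|\le C(M/L)^{p-1}.
\]
\end{lem}

\begin{proof}
On $G$ we have $R(z)\asymp Mt^\gamma$. By Lemma~\ref{incr}(i), Lemma~\ref{alg} applies there
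with $\theta=c\delta(t)\le1$, and gives $J(X)-J(Y)\ge c\delta(t)^p(Mt^\gamma)^{p-1}$. Since
$K\ge\lambda t^{-n-sp}$ on $G$ and $|G|\ge ct^n$, the bound for $I_1$ follows.

For $I_2$ we use Lemma~\ref{incr}(i) and Lemma~\ref{alg} with $\theta=-t^{\gamma/2}$:
\[
I_2\ge-CM^{p-1}t^{\gamma q/2}\int_r^1\rho^{-\sigma-1}\,d\rho
\ge-CM^{p-1}t^{\gamma q/2}\,r^{-\sigma}|\log r| .
\]
Here $\gamma q/2=2\tau p$ and $r^{-\sigma}\le t^{-\sigma-\tau p}$, while
$t^{\tau p}|\log r|\le Ct^\kappa$ because $\kappa<\tau p$. This gives the bound for $I_2$.

Finally, if $x\in B_2$ and $|z|\ge\eb$, then $1+|x+z|\le4|z|/\eb$. Hence
\begin{equation}\label{far}
K(z)\le C\eb^{-n-sp}(1+|x+z|)^{-n-sp}.
\end{equation}
Taking $x=\xb$ and $x=\yb$ and using \eqref{norm}, we get
$|I_3|\le C\eb^{-n-sp}\le C\eb^{-N(p-1)}=C(M/L)^{p-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{quant}}
Suppose that $L\ge L_0$ and $\sup\Phi>0$. Combine Lemmas~\ref{upper} and~\ref{lower}, use
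$M\ge L$, and divide by $M^{p-1}t^{-\sigma}$. The result is
\begin{equation}\label{key}
\delta(t)^p\le C\big(t^\kappa+t^\sigma L^{1-p}\big).
\end{equation}
Now take $\omega$ from \eqref{moduli}. If $\gamma<1$, the left side of \eqref{key} is a positive
constant. If $\gamma=1$, then $\sigma>0$ by hypothesis. We then choose
$\alpha=\frac1p\min\{\sigma,\kappa/2\}$, and the left side is at least
$ct^{\min\{\sigma,\kappa/2\}}$. In both cases
\[
1\le C\big(t^{\kappa/2}+L^{1-p}\big).
\]
By \eqref{small}, $t\le CL^{-1/\gamma}$. So this inequality fails for some $L\ge L_0$ that
depends only on $n,p,s,\lambda,\Lambda,\gamma$. For that $L$ we have $\Phi\le0$, and the theorem
follows. \qed

\section{The critical case $sp=p-1$}\label{S4}

\begin{proof}[Proof of Theorem~\ref{crit}]
Here $K(z)=(1-s)|z|^{-n-sp}$, and constants may depend on $u$ and $f$. By
Proposition~\ref{cont}, Theorem~\ref{quant} and scaling, we may assume that $\cL u=f$ in $B_2$,
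that \eqref{norm} holds, and that $u\in C^{0,1/2}(\bar B_2)$. We use the argument above with
$\gamma=1$, $\sigma=0$ and, following \cite{BT}, a logarithmically corrected modulus:
\[
\omega(\rho)=\rho-\frac{\rho}{\ell},\qquad \ell=\log(e^4/\rho).
\]
Then $\omega'=1-\ell^{-1}-\ell^{-2}$ and $\delta\asymp\ell^{-2}$, so \eqref{om} holds.

The first assertion follows by optimizing in $L$, as in \cite{BT}. If $L$ is large and
$\sup\Phi>0$, then \eqref{key} gives $|\log t|\ge cL^{1/\beta}$. Moreover
$\sup\Phi\le u(\xb)-u(\yb)\le Ct^{1/2}$. So, for all large $L$ and all $x,y\in B_1$,
\[
u(x)-u(y)\le CL|x-y|+C\exp(-cL^{1/\beta}).
\]
Take $L$ to be a large multiple of $(1+|\log|x-y||)^\beta$.

For the second assertion, suppose that $L$ is large and $\sup\Phi>0$. We sharpen three estimates.

\emph{The right-hand side.} In Lemma~\ref{upper}, apply Proposition~\ref{touch} to $u$ with
$F=\sup_{B_{2r}(\xb)}f$ and to $-u$ with $F=\sup_{B_{2r}(\yb)}(-f)$. The constant $2$ is then
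replaced by $C|\log t|^{-2}$.

\emph{The term $I_1$.} We claim that $J(X)-J(Y)\ge c(Mt)^{p-1}\delta(t)$ on $G$. For $p\le2$
this is given by Lemma~\ref{alg}. For $p>2$, use \eqref{max} with the pairs $(z,0)$ and $(0,z)$.
Together with \eqref{g} and $\omega(t)-\omega(3t/4)\ge ct$, it shows that $X\ge cMt$ in
$B_{t/4}(-a/2)$ and $Y\le-cMt$ in $B_{t/4}(a/2)$. Thus $|X|+|Y|\ge cMt$ on $G$, and the claim
follows from \eqref{J}. Consequently $I_1\ge cM^{p-1}|\log t|^{-2}$.

\emph{The term $I_3$.} With $K_{\eb}=K\mathbf 1_{\{|z|\ge\eb\}}$,
\[
I_3=\int\big[J(u(\xb)-u(y))K_{\eb}(y-\xb)-J(u(\yb)-u(y))K_{\eb}(y-\yb)\big]\,dy .
\]
By \eqref{J} and $|u(\xb)-u(\yb)|\le Ct^{1/2}$, the two values of $J$ differ by at most
$Ct^{q/2}(1+|u(y)|^{p-1})$. Outside the shell $\{\eb-t\le|y-\xb|\le\eb+t\}$, the two kernels
differ by at most $Ct\,\eb^{-n-sp-1}(1+|y|)^{-n-sp}$, by the mean value theorem and \eqref{far}.
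The shell lies in $B_2$ and has measure at most $Ct$. Using \eqref{far} and \eqref{norm}, we
obtain $|I_3|\le Ct^{q/2}\eb^{-n-p}\le CM^{p-1}t^\kappa$.

With the bound for $I_2$ unchanged, we arrive at
\[
cM^{p-1}|\log t|^{-2}\le CM^{p-1}t^\kappa+C|\log t|^{-2}.
\]
This is impossible for large $L$, since $M\ge L$ and $t\le C/L$. Hence $\Phi\le0$ for some $L$,
and $u$ is Lipschitz in $B_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCI} G.~Barles, E.~Chasseigne, A.~Ciomaga and C.~Imbert, Lipschitz regularity of
solutions for mixed integro-differential equations, \emph{J. Differential Equations} 252 (2012).

\bibitem{BCI} G.~Barles, E.~Chasseigne and C.~Imbert, H\"older continuity of solutions of
second-order non-linear elliptic integro-differential equations, \emph{J. Eur. Math. Soc.} 13
(2011).

\bibitem{BT} A.~Biswas and E.~Topp, Lipschitz regularity of fractional $p$-Laplacian,
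arXiv:2504.09457.

\bibitem{BLS} L.~Brasco, E.~Lindgren and A.~Schikorra, Higher H\"older regularity for the
fractional $p$-Laplacian in the superquadratic case, \emph{Adv. Math.} 338 (2018).

\bibitem{CV} P.~Constantin and V.~Vicol, Nonlinear maximum principles for dissipative linear
nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012).

\bibitem{Coz} M.~Cozzi, Regularity results and Harnack inequalities for minimizers and solutions
of nonlocal problems: a unified approach via fractional De Giorgi classes,
\emph{J. Funct. Anal.} 272 (2017).

\bibitem{DKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, Local behavior of fractional
$p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).

\bibitem{DNPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, Hitchhiker's guide to the fractional
Sobolev spaces, \emph{Bull. Sci. Math.} 136 (2012).

\bibitem{GL} P.~Garain and E.~Lindgren, Higher H\"older regularity for the fractional
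$p$-Laplace equation in the subquadratic case, \emph{Math. Ann.} 390 (2024).

\bibitem{IL} H.~Ishii and P.-L.~Lions, Viscosity solutions of fully nonlinear second-order
elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).

\bibitem{JSU} D.~Jesus, A.~Sobral and J.~M.~Urbano, Fractional $p$-caloric functions are
Lipschitz, arXiv:2603.12065.

\bibitem{KKL} J.~Korvenp\"a\"a, T.~Kuusi and E.~Lindgren, Equivalence of solutions to fractional
$p$-Laplace type equations, \emph{J. Math. Pures Appl.} 132 (2019).

\bibitem{LW} D.~Luo and J.~Wang, Refined basic couplings and Wasserstein-type distances for SDEs
with L\'evy noises, \emph{Stochastic Process. Appl.} 129 (2019).

\bibitem{Pra} H.~Prasad, Lipschitz regularity for parabolic fractional $p$-Laplace equations,
arXiv:2603.21956.

\bibitem{X} Y.~Xiao, Sharp moduli of continuity for the fractional $p$-Laplacian at the critical
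order, arXiv:2611.41398.

\end{thebibliography}

\end{document}
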